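\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Persistent singularities of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
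We study whether a singular curve on a surface of general type can be
deformed to a nodal or an immersed curve of the same geometric genus.
Let $X$ be any smooth surface of degree at least $12$ in $\PP^3$, or more
generally a sufficiently ample smooth divisor in a smooth threefold.
We show that every finite list of plane curve singularities defined over
$\Qbar$, and hence every list of topological types, occurs on an integral
curve in $X$ all of whose equigeneric deformations are locally trivial.
For $X\subset\PP^3$ we also show that the Severi varieties of nodal curves
on the single surface $X$ satisfy Murphy's law up to nilpotents.
The proofs reduce the obstruction to equations $\eps^2=0$ attached to
the pinch points of an auxiliary surface.
\end{abstract}
\maketitle

\section{Introduction}
An integral plane curve, however singular, is a limit of nodal curves of the
same degree and geometric genus.
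This theorem of Arbarello--Cornalba \cite{AC} and Zariski \cite{Z} allows one
to study the curves of a given genus through the Severi varieties of nodal
curves, whose irreducibility was proved by Harris \cite{Ha}.
Dedieu and Sernesi asked whether it remains true on other surfaces,
and Nishinou singled out a weaker form of the question.
Let $D$ be an integral curve on a smooth projective surface $X$.

\begin{problem}[{\cite[Problem A]{DS}}]\label{pb:1}
Is $D$ a limit of nodal curves on $X$ of the same geometric genus?
\end{problem}

\begin{problem}[{\cite[Problem 2]{N}}]\label{pb:2}
Is the map from the normalization of $D$ to $X$ a limit of immersions?
\end{problem}

The answers are mostly affirmative on Hirzebruch and del Pezzo surfaces, and
there are partial results when the canonical class is numerically trivial
\cite[Theorem B]{DS}.
Counterexamples on particular surfaces are given in \cite[Section 5]{DS}.
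Much less is known on surfaces of general type.
Chiantini and Sernesi \cite{CS} gave conditions for their Severi varieties to be
smooth when the number of nodes is small, and Chiantini and Ciliberto \cite{CC}
found components of excessive dimension on general surfaces in $\PP^3$.
Nishinou \cite{N} treated semiregular maps to arbitrary surfaces.
He showed that their singular points can be deformed nontrivially under a
cohomological condition (D) and a condition (G) on the exponents of each branch.
These results leave open which singularities can survive on the general member
of a maximal family of curves of given genus.
For instance, one might hope that their complexity is bounded on a fixed
general surface in $\PP^3$.

We show that on every smooth surface of degree at least $12$ there is no
restriction on their topological type at all.
We use the following terms.

\begin{defn}\label{def:persistent}
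An \emph{equigeneric deformation} of $D$ is a flat family
$\mathcal D\subset X\times\Delta$ of integral curves of constant geometric
genus over a disc, with central fiber $D$.
A singular point of $D$ is \emph{persistent} if, for every such family,
the germ of $\mathcal D$ at this point is an analytically trivial deformation.
\end{defn}

Nodes are always persistent, and any other persistent point gives a
negative answer to Problem \ref{pb:1}.
Let us explain how we produce such points when $X\subset\PP^3$.

We take an auxiliary surface $S$, a very positive line bundle $H$ on it,
and a general map $\nu\colon S\to\PP^3$ with $\nu^*\OO(1)=H$.
Our curve is $D=X\cap\nu(S)$.
It has a node wherever $X$ meets the double curve of $\nu(S)$.
We would like to show that a deformation of $D$ which keeps these nodes comes
from a deformation of $S$.
This fails at first order, because $\nu$ has pinch points.
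At a pinch point the image of $\nu$ is $x^2=y^2z$, and the surface
\[
x^2=y^2z+2\eps y
\]
keeps its double curve away from the origin precisely when $\eps^2=0$.
Each pinch point therefore contributes a parameter $\eps$ which does not
come from a deformation of $\nu$.
We compute the obstruction to all orders.
It pairs with a section of $\nu^*\omega_{\PP^3}(X)$ to give the sum, over the pinch
points, of $\eps^2$ times a derivative of the section.
If these derivatives are linearly independent, every $\eps$ vanishes over a
reduced base, and $S$ deforms together with $D$ (Theorem \ref{thm:comparison}).

The number of pinch points is unbounded as $S$ varies, while $X$ has to stay fixed.
However, it grows at the same rate as the number of sections of a fixed
power of $H$.
We prove that the derivatives are already independent on the sections of $H^8$,
whatever $S$ is (Proposition \ref{prop:P}).
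This is the source of the bound $12$.

It remains to choose $S$.
Given a plane curve singularity $g(x,y)=0$, we construct a projective surface
with a singular point $g(x,y)+z^N=0$ which no global deformation can change
(Proposition \ref{prop:rigid}).
We choose $\nu$ so that $X$ passes through this point and is tangent to $z=0$.
The nearby sections of $g+z^N=0$ are either smooth or isomorphic to $g=0$,
and the first possibility would raise the genus.
This leads to the following result.

\begin{thm}\label{thm:1}
Let $X\subset\PP^3$ be a smooth surface of degree at least $12$, and let
$\sigma_1,\dots,\sigma_r$ be plane curve singularities defined over $\Qbar$.
There is an integral curve on $X$ whose singular points are
$\sigma_1,\dots,\sigma_r$ and some nodes, and all of them are persistent.
\end{thm}

The same holds for every smooth surface $X$ in a smooth projective threefold,
provided that $X-11L$ is ample for some very ample divisor $L$
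(Theorem \ref{thm:main}).
If $X$ is defined over $\Qbar$, the assumption on the $\sigma_i$ is also
necessary, so the persistent singularities on $X$ are completely
determined (Corollary \ref{cor:general}).

Taking a smooth surface for $S$, we obtain a result on nodal curves.
By a \emph{Severi scheme} of $X$ we mean the scheme of integral nodal curves
with given class and number of nodes, with the scheme structure defined by
locally trivial deformations \cite{W1}.

\begin{thm}\label{thm:2}
Let $X\subset\PP^3$ be a smooth surface of degree at least $12$.
\begin{enumerate}
\item Let $Z$ be a reduced scheme of finite type over $\mathbb Q$.
Up to smooth factors, every germ of $Z_{\CC}$ is a germ of the reduction of a
Severi scheme of $X$.
\item Infinitely many Severi schemes of $X$ have a generically non-reduced component.
\end{enumerate}
\end{thm}

Several of our ingredients come from earlier work.
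The examples of \cite{CC} are also cut out by surfaces singular along a curve,
namely by cones.
Wahl \cite{W1} and Vakil \cite{V} recovered deformations of a surface from those
of a singular curve, in their case the branch curve of a projection to $\PP^2$.
Deformations of a hypersurface with a double curve were compared with those of
its normalization by de Jong and van Straten \cite{JS1,JS2}, and our local
calculation is in the spirit of their theory.
Surfaces with rational double points which cannot be smoothed were found in
\cite{BW,Ca}.
Our construction for arbitrary hypersurface singularities combines
configurations of von Staudt type, as used in \cite{V}, with Mumford's device
of recording a subvariety by blowing it up \cite{Mu}.

We return to the two problems.
Every topological type has a representative over $\Qbar$, since it can be
realized by Puiseux polynomials with algebraic coefficients.
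Thus both problems have a negative answer on each of the above surfaces, and
the offending singularities can be prescribed.
We do not claim that the bound $12$ is optimal, and the degrees from $5$ to $11$
are not settled here (see Remark \ref{rem:bound}).

\subsection{Notation}
We work over $\CC$.
A plane curve singularity is the germ of a reduced curve in $\CC^2$ at a singular
point. It is defined over $\Qbar$ if it is isomorphic to $\{g=0\}$ for some
$g\in\Qbar[x,y]$.
We use the following facts from \cite{GLS}.
A function germ with Milnor number $\mu$ is $(\mu+1)$-determined, and its Jacobian
ideal contains $\mm^{\mu}$.
In a deformation of a plane curve singularity, the sum of the $\delta$-invariants
is upper semicontinuous.

An \emph{immersion} is an unramified morphism.
The letter $A$ denotes a local Artin $\CC$-algebra, and $A'\to A$ denotes a small
extension with kernel $J$.
We write $\Def(f)$ for the functor of deformations of a map $f$ with fixed target.
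A \emph{formal deformation} is a compatible system of deformations over the rings
$A_n=\CC[t]/t^{n+1}$.
The tangent sheaf of $Y$ is $\TT_Y=\mathcal Hom(\Omega_Y,\OO_Y)$.

\section{Localization of obstructions at pinch points}

\subsection{Deformations of immersions}\label{subsec:imm}
Let $f\colon Z\to M$ be an immersion, where $M$ is smooth and $Z$ is reduced of
pure dimension $\dim M-1$.
\'Etale locally $Z$ is a hypersurface in $M$, and $f$ has an invertible normal sheaf
\[
\NN_f\cong\omega_Z\otimes f^*\omega_M^{-1}.
\]
Deformations of $f$ have no nontrivial automorphisms.
The lifts to $A'$ of a deformation over $A$ exist locally on $Z$ and form a torsor
under $\NN_f\otimes J$.
Hence the obstruction to a global lift lies in $H^1(Z,\NN_f)\otimes J$.
When it vanishes, $H^0(Z,\NN_f)\otimes J$ acts simply transitively on the
global lifts.
This description is compatible with flat base change on $M$, and with restriction
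to a smooth divisor of $M$ containing no component of $f(Z)$.
If $Z$ is projective, $\Def(f)$ is pro-representable.
See \cite[Chapter III]{I} and \cite[Section 3.4]{Se}.

\subsection{The local obstruction}\label{subsec:local}
A \emph{pinch point} of a map from a surface to a smooth threefold is a smooth
point of the surface at which the map is given in suitable formal coordinates by
\[
(x,y,z)=(uv,\,u,\,v^2).
\]
Put $R=\CC[[x,y,z]]$ and let $U$ be the punctured spectrum of $\CC[[u,v]]$.
The map $U\to\Spec R$ is an immersion, and its image satisfies
$F=x^2-y^2z=0$.
We trivialize its normal sheaf by $(du\wedge dv)\otimes(dx\wedge dy\wedge dz)^{-1}$.
A vector field $a\partial_x+b\partial_y+c\partial_z$ along the map then has
normal component
\begin{equation}\label{eq:normal}
2va-2v^2b-uc=u^{-1}(aF_x+bF_y+cF_z).
\end{equation}
On $\{u\neq0\}$ the map is an embedding.
By (\ref{eq:normal}), replacing the equation $F'=0$ of a lift by $F'=h$, where $h$
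has coefficients in $J$, changes the lift by the section $h/u$.

For $\eps\in\mm_A$, we deform the two open sets $\{u\ne0\}$ and $\{v\ne0\}$ of $U$
to the spectra of
\begin{equation}\label{eq:charts}
\begin{aligned}
&(R\otimes A)[y^{-1},v]\,/\,(x-yv,\ v^2-z-2\eps/y),\\
&(R\otimes A)[z^{-1},v]\,/\,(x-yv-\eps v/z,\ v^2-z).
\end{aligned}
\end{equation}
Both are flat over $A$, since the equations reduce to regular sequences.
Over $\{yz\neq0\}$ they are the hypersurfaces
\begin{equation}\label{eq:overlap}
F=2\eps y\qquad\text{and}\qquad F=2\eps y+\eps^2/z,
\end{equation}
respectively.
If $\eps^2=0$, they glue to a deformation $\xi_\eps$ of $U\to\Spec R$.
If $\Phi$ is an $A$-automorphism of $R\otimes A$ congruent to the identity modulo
$\mm_A$, we write $\Phi\xi_\eps$ for the composite deformation.

\begin{lem}\label{lem:local}
Let $\xi=\Phi\xi_\eps$ be a deformation over $A$, where $\eps^2=0$.
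\begin{enumerate}
\item Let $\eps'\in A'$ be any lift of $\eps$. Up to sign, the obstruction to
lifting $\xi$ to $A'$ is
\[
[u^{-1}v^{-2}]\otimes\eps'^2\in H^1(U,\OO_U)\otimes J .
\]
\item Every lift of $\xi$ to $A'$ has the form $\Phi'\xi_{\eps'}$, where $\Phi'$ and
$\eps'$ lift $\Phi$ and $\eps$, and $\eps'^2=0$.
\item The deformation $\xi$ extends to a deformation of
$\Spec\CC[[u,v]]\to\Spec R$ if and only if $\eps=0$.
\end{enumerate}
In particular, every deformation of $U\to\Spec R$ has the form $\Phi\xi_\eps$.
\end{lem}

\begin{proof}
Since $\Phi$ lifts to $A'$, we may assume that it is the identity.
The rings (\ref{eq:charts}) with $\eps'$ in place of $\eps$ are local lifts of $\xi$.
By (\ref{eq:overlap}) their difference is $\eps'^2/(uz)=\eps'^2/(uv^2)$.
This proves (1).

The classes $[u^{-i}v^{-j}]$ with $i,j\geq1$ form a basis of $H^1(U,\OO_U)$.
So if $\xi$ has a lift, then $\eps'^2=0$, and every lift differs from $\xi_{\eps'}$
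by an element of $H^0(U,\OO_U)\otimes J=\CC[[u,v]]\otimes J$.
Composing with automorphisms which are the identity over $A$ changes a lift by the
sections (\ref{eq:normal}) with $a,b,c\in R\otimes J$.
The image of $R$ in $\CC[[u,v]]$ is $\CC[[v^2]]+u\,\CC[[u,v]]$, so these sections
fill out $(u,v)\otimes J$.
Adding $\eta\in J$ to $\eps'$ changes the lift by the constant section
$2\eta y/u=2\eta$.
The two operations together give all lifts.
This proves (2), and the last assertion follows by induction on the length of $A$.

In (3), the trivial deformation $\xi_0$ clearly extends.
Suppose that $\xi_\eps$ extends and $\eps\neq0$.
Dividing $A$ by an ideal which is maximal among those not containing $\eps$,
we may assume $\mm_A\eps=0$.
The coordinate ring of an extension is the ring of global functions on its
restriction to $U$, because $\CC[[u,v]]$ has depth two.
Hence the extension is trivial modulo $\eps$.
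Since its source is smooth, it is obtained by adding to the map $\eps$ times a
vector field along the map.
By (\ref{eq:normal}), the difference between $\xi_\eps$ and $\xi_0$ lies in
$(u,v)\eps$.
But this difference is $2\eps$, a contradiction.
\end{proof}

\subsection{Comparison of a surface with its section}\label{subsec:comparison}
Let $T$ be a smooth projective threefold and $S$ a reduced projective scheme of pure
dimension two.
Let $\nu\colon S\to T$ be a finite map which is an immersion outside a finite set $P$
of pinch points.
In particular, $S$ is Gorenstein.
Let $X\subset T$ be a smooth surface such that $C=\nu^{-1}(X)$ is a reduced curve
disjoint from $P$.
We write $\psi\colon C\to X$ for the induced immersion, and put
\[
S^\circ=S\setminus P,\qquad \nu^\circ=\nu|_{S^\circ},\qquad
\NN=\omega_S\otimes\nu^*\omega_T^{-1}.
\]
The line bundle $\NN$ restricts to the normal sheaves of $\nu^\circ$ and $\psi$.

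Let $M$ be a line bundle on $T$ and let $p\in P$.
Near $p$, a section of $\nu^*M$ can be written as $w(u,v)\,\nu^*e$, where $e$ is a
local generator of $M$.
We define
\[
\partial_p\colon H^0(S,\nu^*M)\to\CC,\qquad
w\,\nu^*e\mapsto\frac{\partial w}{\partial v}(0,0).
\]
Since $\partial_v$ spans the kernel of $d\nu$ at $p$, this functional is
independent of the choices up to a nonzero factor.

\begin{defn}\label{def:P}
The pair $(\nu,X)$ satisfies the \emph{condition} (P) if
\[
H^1(S,\nu^*\omega_T(X))=H^2(S,\nu^*\omega_T(X))=0
\]
and the functionals $\partial_p$, $p\in P$, are linearly independent on
$H^0(S,\nu^*\omega_T(X))$.
\end{defn}

\begin{thm}\label{thm:comparison}
Assume the condition {\rm (P)}, and let $R_\psi$ be the ring pro-representing
$\Def(\psi)$.
There are elements $\eps_p\in R_\psi$, $p\in P$, with $\eps_p^2=0$, such that
restriction to $X$ identifies $\Def(\nu)$ with the functor pro-represented by
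$R_\psi/(\eps_p)_{p\in P}$.
In particular, every formal deformation of $\psi$ is the restriction of a formal
deformation of $\nu$.
If $\NN$ has a global section not vanishing at $p$, then $\eps_p\neq0$.
\end{thm}

\begin{proof}
We first show that $\Def(\nu^\circ)(A)\to\Def(\psi)(A)$ is bijective, by induction
on the length of $A$.
The line bundles $\NN(-C)$ and $\nu^*\omega_T(X)$ are Serre dual.
Hence $H^0(S,\NN(-C))=H^1(S,\NN(-C))=0$, and
\[
H^0(S^\circ,\NN)=H^0(S,\NN)\cong H^0(C,\NN_\psi).
\]
By Section \ref{subsec:imm}, it remains to prove that a deformation of
$\nu^\circ$ over $A$ lifts to $A'$ whenever its restriction to $X$ does.

Let $o\in H^1(S^\circ,\NN)\otimes J$ be its obstruction.
It restricts to zero on $C$, so it is the image of a class
$o'\in H^1(S^\circ,\NN(-C))\otimes J$.
Consider the exact sequence of local cohomology
\[
H^1(S,\NN(-C))\to H^1(S^\circ,\NN(-C))\to\bigoplus_{p\in P}H^2_p(\NN)
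\to H^2(S,\NN(-C)),
\]
in which we used $C\cap P=\emptyset$.
The group $H^2_p(\NN)$ is the group $H^1(U,\OO_U)$ of Section \ref{subsec:local},
and the component of $o'$ in it is the obstruction for the deformation induced on
the punctured formal neighborhood of $p$.
By Lemma \ref{lem:local}, this component has the form
$[u^{-1}v^{-2}]\otimes\lambda_p$ with $\lambda_p\in J$.

Under Serre duality, the image of $[u^{-1}v^{-2}]$ in $H^2(S,\NN(-C))$ is the
functional which sends a section of $\nu^*\omega_T(X)$ with local coefficient $w$
to the residue
\[
\operatorname{Res}_p\frac{w\,du\wedge dv}{u\,v^2}=\frac{\partial w}{\partial v}(0,0).
\]
So it is $\partial_p$, and exactness gives $\sum_p\partial_p\otimes\lambda_p=0$.
By the condition (P), every $\lambda_p$ vanishes.
Thus $o'$ comes from $H^1(S,\NN(-C))\otimes J=0$, and $o=0$.
This proves $\Def(\nu^\circ)\cong\Def(\psi)$.

Now apply Lemma \ref{lem:local} (2) successively to the universal deformations of
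$\nu^\circ$ over the quotients of $R_\psi$ by the powers of its maximal ideal.
In the limit we obtain elements $\eps_p\in R_\psi$ with $\eps_p^2=0$.
Let $j\colon S^\circ\to S$ be the inclusion.
A deformation $S_A$ of $\nu$ satisfies $\OO_{S_A}=j_*\OO_{S_A^\circ}$, since $S$ is
smooth at $P$.
Therefore $\Def(\nu)$ is the subfunctor of $\Def(\nu^\circ)$ consisting of those
$S_A^\circ$ for which $j_*\OO_{S_A^\circ}$ is flat over $A$ with reduction $\OO_S$.
This can be checked after the flat base changes
$\Spec\hat\OO_{T,\nu(p)}\to T$.
By Lemma \ref{lem:local} (3), it holds exactly when all the $\eps_p$ map to zero
in $A$.
A homomorphism $R_\psi\to\CC[[t]]$ kills the $\eps_p$, which gives the assertion on
formal deformations.

Finally, by the proof of Lemma \ref{lem:local} (2), the first order deformation
defined by a section of $\NN$ has $\eps_p=0$ only if the section vanishes at $p$.
\end{proof}

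\section{Deformation of singular surfaces}

\subsection{Deforming a map together with its source}
We need two standard criteria for a deformation of the source of a map to induce
a deformation of the target; compare \cite{Ho,W2}.

\begin{lem}\label{lem:push}
Let $f\colon V\to Z$ be a morphism of projective schemes with $f_*\OO_V=\OO_Z$ and
$R^1f_*\OO_V=0$, and let $\{V_n\}$ be a formal deformation of $V$.
Then $Z_n=(Z,f_*\OO_{V_n})$ is a formal deformation of $Z$.
A morphism from $V_n$ to a scheme whose restriction to $V$ factors through $f$
factors uniquely through $Z_n$.
\end{lem}

\begin{proof}
The sequences $0\to\OO_V\xrightarrow{t^n}\OO_{V_n}\to\OO_{V_{n-1}}\to0$ remain exact
under $f_*$.
By induction, this gives the flatness of $Z_n$ over $A_n$ and the compatibility in $n$.
A morphism as in the last assertion factors through $Z$ as a map of topological
spaces, and then through $Z_n$ by the definition of its structure sheaf.
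\end{proof}

\begin{lem}\label{lem:costable}
Let $f\colon V\to Z$ be a finite morphism of projective schemes, where $Z$ is a reduced
local complete intersection.
Assume that
\[
\Ext^i(\Omega_Z,\OO_Z)\to\Ext^i(\Omega_Z,f_*\OO_V)
\]
is surjective for $i=1$ and injective for $i=2$.
Then for every formal deformation $\{V_n\}$ of $V$ there are a formal deformation
$\{Z_n\}$ of $Z$ and compatible morphisms $f_n\colon V_n\to Z_n$ extending $f$.
\end{lem}

\begin{proof}
The cotangent complex of $Z$ is $\Omega_Z$, and we use the obstruction theory of
\cite[Chapter III, Section 2]{I}.
Suppose that $f_n$ has been constructed.
The obstructions to lifting $Z_n$ and $V_n$ to $A_{n+1}$ have the same image in
$\Ext^2(Lf^*\Omega_Z,\OO_V)=\Ext^2(\Omega_Z,f_*\OO_V)$.
Since $V_n$ lifts, so does $Z_n$.
For a given lift $Z_{n+1}$, the obstruction to extending $f_n$ lies in
$\Ext^1(\Omega_Z,f_*\OO_V)$.
Changing the lift by a class in $\Ext^1(\Omega_Z,\OO_Z)$ changes the obstruction by
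the image of this class, so it can be made zero.
\end{proof}

\subsection{Rigid configurations of points}
We regard $\mathbb A^3$ as the set of points $[1:a_1:a_2:a_3]$ of $\PP^3$.
The \emph{frame} consists of the four coordinate points $e_0,\dots,e_3$ and the
point $(1,1,1)\in\mathbb A^3$.
The next lemma is a form of von Staudt's construction.

\begin{lem}\label{lem:staudt}
Let $Q_0\subset\mathbb A^3(\Qbar)$ be a finite set containing $(1,1,1)$.
There is a finite set $Q\subset\PP^3$ containing $Q_0$ and the frame, with
$Q\setminus Q_0$ contained in the coordinate planes, which has the following
property.
Suppose that each $q\in Q$ is lifted to $q_A\in\PP^3(A)$, that the frame is lifted
trivially, and that for each line $\ell$ the lifts of the points of $Q\cap\ell$
lie on a line over $A$.
Then $q_A=q$ for all $q\in Q_0$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\Qbar$ be a finite set, to be enlarged below, containing $0$ and
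the coordinates of the points of $Q_0$.
Put
\[
Q=Q_0\cup\{a\in\Lambda^3\mid a_1a_2a_3=0\}\cup\{e_2,e_3\}
\cup\{[0:1:m:0]\mid m\in\Lambda\}.
\]
Two affine points of $Q$ which differ only in the $i$-th coordinate are collinear
with $e_i$, so their lifts differ only in the $i$-th coordinate.
Replacing a coordinate of an affine point of $Q$ by zero gives a point of $Q$.
Hence there are maps $\tau_i\colon\Lambda\to A$ such that each affine point
$(a_1,a_2,a_3)\in Q$ is lifted to $(\tau_1a_1,\tau_2a_2,\tau_3a_3)$.
They fix $0$ and $1$ by the assumption on the frame.
The lines through the origin containing the points $(a,a,0)$ and $(a,0,a)$ show
that the three maps are equal to a single map $\tau$.

The point $[0:1:m:0]$ is collinear with $e_1$ and $e_2$, and also with the origin and
$(1,m,0)$. So its lift is $[0:1:\tau m:0]$.
It is collinear with $(0,b,0)$ and $(a,ma+b,0)$ as well, and therefore
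\begin{equation}\label{eq:tau}
\tau(ma+b)=\tau(m)\tau(a)+\tau(b)\qquad\text{if } m,\ a,\ b,\ ma+b\in\Lambda .
\end{equation}
Let $\alpha$ be a coordinate of a point of $Q_0$, and let
$f=\sum_jc_jx^j\in\mathbb Z[x]$ be a polynomial having $\alpha$ as a simple root.
We include in $\Lambda$ all integers of absolute value at most $\max|c_j|$, and all
the sums $\sum_{j\geq k}c_j\alpha^{j-k}$.
By (\ref{eq:tau}), the map $\tau$ fixes these integers, and then
$f(\tau\alpha)=\tau(f(\alpha))=0$.
Since $\tau\alpha$ lifts the simple root $\alpha$, we get $\tau\alpha=\alpha$.
\end{proof}

\subsection{Surfaces whose singular points cannot be deformed}

\begin{prop}\label{prop:rigid}
Let $G_1,\dots,G_r\in\Qbar[x,y,z]$, $r\geq1$, define isolated surface singularities at
the origin.
There is an integral projective surface $Y$ with distinct points $y_1,\dots,y_r$
such that the following hold.
\begin{enumerate}
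\item The surface $Y$ has only isolated hypersurface singularities, and
$(Y,y_i)\cong(\{G_i=0\},0)$.
\item $H^0(Y,\TT_Y)=0$.
\item For every formal deformation $\{Y_n\}$ of $Y$, there are compatible
isomorphisms of deformations $\hat\OO_{Y_n,y_i}\cong\hat\OO_{Y,y_i}\otimes A_n$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a surface in $\PP^3$.}
Choose distinct rational points $s_1,\dots,s_r\in\mathbb A^3$ with nonzero
coordinates, different from $(1,1,1)$.
Choose $k$ so that every $G_i$ is $k$-determined.
Consider the polynomials of degree at most $d$ whose $k$-jets at the $s_i$ are a
common multiple of the translates of the $G_i$.
For large $d$, the corresponding linear system on $\PP^3$ has no base points other
than the $s_i$.
By Bertini's theorem it has a member $\Sigma$ defined over $\Qbar$ which is smooth
outside the $s_i$ and satisfies $(\Sigma,s_i)\cong(\{G_i=0\},0)$.
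The surface $\Sigma$ is normal, hence integral.
Its singular points impose on canonical forms only conditions of order bounded
independently of $d$.
So we can take $d$ so large that a resolution of $\Sigma$ is of general type.

Choose a finite set $Q_1$ of smooth $\Qbar$-points of $\Sigma\cap\mathbb A^3$ such that
$\Sigma$ is the only surface of degree $d$ through $Q_1$.
Let $Q$ be the set given by Lemma \ref{lem:staudt} for $Q_0=Q_1\cup\{(1,1,1)\}$.
It contains none of the $s_i$.
Let $B\to\PP^3$ be the blow-up of $Q$, with exceptional divisors $F_q$.
Let $\Sigma'\subset B$ be the strict transform of $\Sigma$, and let
$\ell_1,\dots,\ell_m\subset B$ be the strict transforms of the lines joining two
points of $Q$.
We have $H^1(\OO_B)=H^1(\OO_{\Sigma'})=0$.

\emph{Step 2: a sixfold.}
Let $\Gamma\subset\Sigma'\times B$ be the graph of the inclusion.
Let $W$ be the blow-up of $\Sigma'\times B\times\PP^1$ along the disjoint subschemes
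\[
\Gamma\times\{0\},\qquad \Sigma'\times\ell_j\times\{j\}\quad(j=1,\dots,m),
\]
with exceptional divisors $E_0,E_1,\dots,E_m$.
The centers are smooth over $\Sigma'$, so $W\to\Sigma'$ is smooth.
In particular, $W$ is an integral local complete intersection.

Let $\{W_n\}$ be a formal deformation of $W$.
Lemma \ref{lem:push} applies to $W\to\Sigma'$, $W\to B$ and $B\to\PP^3$.
Since $\PP^3$ is rigid, it gives compatible morphisms
\[
W_n\to\Sigma'_n,\qquad W_n\to B_n\to\PP^3_{A_n}.
\]
We claim that $\{\Sigma'_n\}$ is trivial in a neighborhood of the points $s_i$.

Each of the Cartier divisors $E_j\subset W$ and $F_q\subset B$ is a projective bundle
with normal bundle $\OO(-1)$, which has no cohomology.
So they lift uniquely to relative Cartier divisors $E_{j,n}$ and $F_{q,n}$.
Apply Lemma \ref{lem:push} to $E_0\to\Sigma'$.
The resulting deformation of $\Sigma'$ maps to $\Sigma'_n$ by a morphism extending
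the identity, so it is $\Sigma'_n$.
Thus $E_{0,n}\to B_n$ factors through a morphism $\Sigma'_n\to B_n$.
This is a closed embedding, since it extends one.
In the same way, the maps $E_j\to\ell_j$ give flat deformations
$\ell_{j,n}\subset B_n$ of $\ell_j$, and each $F_{q,n}$ is contracted to a point
$q_n\in\PP^3(A_n)$.
There is a unique choice of coordinates on $\PP^3_{A_n}$ for which $q_n=q$ on the
frame. We make this choice, which is compatible in $n$.

The curve $\ell_{j,n}$ maps isomorphically onto a line in $\PP^3_{A_n}$.
If the image of $\ell_j$ contains $q\in Q$, then $\ell_j$ meets $F_q$ transversally
at one point.
So $\ell_{j,n}\cap F_{q,n}$ is a section over $A_n$, and the line contains $q_n$.
By Lemma \ref{lem:staudt}, we have $q_n=q$ for all $q\in Q_1$.

The divisor $\Sigma'+\sum_{q\in Q\cap\Sigma}F_q$ is the pullback of $\Sigma$.
Line bundles on $B$ lift uniquely, so $\Sigma'_n+\sum_{q\in Q\cap\Sigma}F_{q,n}$
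is defined by a section of the pullback of $\OO(d)$.
By the projection formula, this section is a form of degree $d$ with coefficients
in $A_n$.
It vanishes at $q_n=q$ for each $q\in Q_1$, hence it is a unit times the equation
of $\Sigma$.
The map $B_n\to\PP^3_{A_n}$ is an isomorphism over the complement of $Q$, and there it
identifies $\Sigma'_n$ with $\Sigma\times\Spec A_n$, compatibly in $n$.
This proves the claim.

\emph{Step 3: cutting down to a surface.}
Choose
\[
W=W^6\supset W^5\supset W^4\supset W^3\supset W^2=Y,
\]
where $W^{k-1}$ is a general and sufficiently ample divisor on $W^k$.
By Bertini's theorem, each $W^k$ is an integral local complete intersection which
is smooth outside the fibers over the $s_i$, and $W^k\to\Sigma'$ is smooth along
these fibers.
Thus $Y\to\Sigma'$ is \'etale at the points over $s_i$.
Such points exist by ampleness, and we take one of them for $y_i$.
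This gives (1).
The map $Y\to\Sigma$ is dominant, so a resolution of $Y$ is of general type.
Hence the automorphism group of $Y$ is finite, and (2) follows.

For $k\geq3$, Serre duality and Serre vanishing give
\[
\Ext^2(\Omega_{W^k},\OO(-W^{k-1}))\cong
H^{k-2}(W^k,\Omega_{W^k}\otimes\omega_{W^k}(W^{k-1}))^\vee=0 .
\]
So Lemma \ref{lem:costable} applies to each inclusion $W^{k-1}\subset W^k$.
A formal deformation $\{Y_n\}$ therefore comes with compatible morphisms
$Y_n\to W_n\to\Sigma'_n$.
The composite is \'etale at $y_i$, because it is so for $n=0$ and both schemes are flat
over $A_n$.
Now (3) follows from Step 2.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $T$ be a smooth projective threefold and $L$ a very ample divisor on it.
Let $X\subset T$ be a smooth surface such that $X-11L$ is ample.
Let $x_1,\dots,x_r$ be distinct points of $X$, $r\geq 1$, and let
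$\sigma_1,\dots,\sigma_r$ be plane curve singularities defined over $\Qbar$.
Then there is an integral curve $D\subset X$ such that $(D,x_i)\cong\sigma_i$, all
the other singular points of $D$ are nodes, and every singular point of $D$ is
persistent.
\end{thm}

Theorem \ref{thm:1} is the case where $T=\PP^3$ and $L$ is a plane.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Construction of the curve}\label{subsec:construction}
Write $\sigma_i=\{g_i=0\}$ with $g_i\in\Qbar[x,y]$, and fix an integer
$N\geq\max_i\mu(g_i)+2$.
Let $(Y,y_1,\dots,y_r)$ be given by Proposition \ref{prop:rigid} for
\[
G_i=g_i(x,y)+z^N .
\]
Fix $\kappa$ such that, in the local ring of each $\sigma_i$, the ideal
$\mm^{\kappa-1}$ is contained in the conductor and in the Jacobian ideal.
Let $H$ be a power of an ample line bundle on $Y$, so high that the following hold.
\begin{enumerate}
\item[(H1)] We have $H^i(Y,\mathcal G\otimes H^k)=0$ for $i>0$ and $k\geq1$, when
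$\mathcal G$ is one of $\OO_Y$, $\omega_Y^{-2}$, $\TT_Y\otimes\omega_Y^{-2}$ and
$\Omega_Y\otimes\omega_Y$.
\item[(H2)] Sections of $H$ take arbitrary $1$-jets simultaneously at all the singular
points of $Y$ and at any three distinct smooth points.
\item[(H3)] The bundle $\omega_Y\otimes H^4$ is globally generated, and its sections take
arbitrary $\kappa$-jets simultaneously at $y_1,\dots,y_r$.
\end{enumerate}

Let $\rho\colon T\to\PP^3$ be the finite flat map defined by four general sections
of $L$.
It is \'etale at each $x_i$, and $x_i$ is the only point of $X$ in its fiber.
Choose coordinates $(x',y',z')$ on $T$ at $x_i$ with $X=\{z'=0\}$, and regard them
also as coordinates on $\PP^3$ at $\rho(x_i)$.

We define a map $\nu_0\colon Y\to\PP^3$ by four sections of $H$ whose $1$-jets at the
singular points are fixed as follows.
At $y_i$, we require $\nu_0(y_i)=\rho(x_i)$ and
\begin{equation}\label{eq:jet}
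\nu_0^*(x',y',z')\equiv(x,y,z)\mod\mm_{y_i}^2 .
\end{equation}
At each of the other singular points, we require $\nu_0$ to be a local embedding which
sends the point outside $\rho(X)$.
Let $\mathcal A$ be the affine space of quadruples of sections with these jets.
For a general member of $\mathcal A$, put
\[
S=Y\times_{\PP^3}T,\qquad C=Y\times_{\PP^3}X,\qquad c_i=(y_i,x_i)\in C.
\]
We denote the projections by $\pi\colon S\to Y$, $\nu\colon S\to T$ and
$\psi\colon C\to X$, and put $D=\psi(C)$.

\begin{lem}\label{lem:general}
The map $\nu_0$ is a finite morphism, and it is an immersion outside a finite set $P_0$
of pinch points.
The pair $(\nu,X)$ is of the kind considered in Section \ref{subsec:comparison}, with
$P=\pi^{-1}(P_0)$, and $\rho$ is \'etale over $\nu_0(P_0)$.
We have $(D,x_i)\cong\sigma_i$, the other singular points of $D$ are nodes, and
$C\to D$ is the normalization of these nodes.
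\end{lem}

\begin{proof}
Let $Y^{(k)}$ be the variety of $k$-tuples of distinct smooth points of $Y$.
For $k\leq3$, by (H2), the $1$-jets of the members of $\mathcal A$ at such a tuple
are arbitrary.
We may therefore count conditions and apply generic smoothness over $\mathcal A$.

The vanishing of the four sections is a condition of codimension four.
So $\nu_0$ is a morphism, and it is finite since $H$ is ample.
The differential has rank zero in codimension six and rank one in codimension two.
Hence it has rank two on $Y\setminus\Sing Y$ except on a finite set $P_0$, where the
$1$-jet of $\nu_0$ is transversal to the locus of rank one.
By Whitney's normal form \cite{Wh}, which holds equally for holomorphic germs,
these points are pinch points.
The same count shows that $\nu_0(P_0)$ avoids $\rho(X)$ and the branch divisor of
$\rho$, that $\nu_0(Y)$ is not contained in this divisor, and that no smooth point
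maps to any $\rho(x_i)$.

It follows that $\pi$ is finite, flat and generically \'etale, so $S$ is reduced of
pure dimension two.
By base change, $\nu$ is an immersion outside $P$ and has a pinch point at each point
of $P$. Moreover $C\cap P=\emptyset$, so $\psi$ is an immersion.

For $k\leq3$, consider the subscheme of $Y^{(k)}\times X$ on which $\nu_0$ sends all $k$
points of $Y$ to the image under $\rho$ of the point of $X$.
For general $\nu_0$, it is empty or smooth of dimension $2k+2-3k=2-k$.
For $k=1$, this says that $C$ is a smooth curve outside the $c_i$.
For $k=2$ and $k=3$, it says that $\psi$ has finitely many double points, all
transversal, and no triple points.
We also have $\psi^{-1}(x_i)=\{c_i\}$, so $(D,x_i)\cong(C,c_i)$.

Finally, $\pi$ is \'etale at $c_i$.
By (\ref{eq:jet}), the germ $(C,c_i)$ is cut out on $g_i+z^N=0$ by an equation
$z=\phi_0(x,y)$ with $\phi_0(0,0)=0$.
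So it is the germ $g_i+\phi_0^N=0$, which is isomorphic to $\sigma_i$ by finite
determinacy.
\end{proof}

\subsection{Verification of the condition (P)}
We pass from $Y$ to $S$ by means of Castelnuovo--Mumford regularity.

\begin{lem}\label{lem:regular}
Let $\mathcal G$ be a $0$-regular vector bundle on $\PP^3$ and $\mathcal M$ a coherent
sheaf on $Y$.
If $H^1(\mathcal M)=H^2(\mathcal M)=H^2(\mathcal M\otimes H^{-1})=0$, then
$H^i(\mathcal M\otimes\nu_0^*\mathcal G)=0$ for $i=1,2$.
\end{lem}

\begin{proof}
There is an exact sequence of vector bundles
\[
0\to\mathcal K\to H^0(\mathcal G)\otimes\OO_{\PP^3}\to\mathcal G\to0,
\]
in which $\mathcal K(1)$ is $0$-regular and hence globally generated.
So $\mathcal M\otimes\nu_0^*\mathcal K$ is a quotient of a sum of copies of
$\mathcal M\otimes H^{-1}$, and its $H^2$ vanishes because $Y$ is a surface.
The claim follows from the long exact sequence.
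\end{proof}

\begin{prop}\label{prop:P}
The pair $(\nu,X)$ satisfies the condition {\rm (P)}.
\end{prop}

\begin{proof}
We first show that the functionals $\partial_p$, $p\in P_0$, attached to $\nu_0$ are
linearly independent on $H^0(Y,H^8)$.
The normal sheaf of $\nu_0$ outside $P_0$ is $\omega_Y\otimes H^4$.
Taking normal components gives an exact sequence
\begin{equation}\label{eq:I}
0\to\TT_Y\to\nu_0^*\TT_{\PP^3}\to\mathcal I\otimes\omega_Y\otimes H^4\to0,
\end{equation}
where the ideal $\mathcal I$ defines a finite subscheme supported on
$P_0\cup\Sing Y$.
By (\ref{eq:normal}), it is the maximal ideal at each point of $P_0$.

Twist (\ref{eq:I}) by $\omega_Y^{-2}\otimes H$.
By (H1), the first term has no $H^2$.
By (H1) and the Euler sequence, the second term has no $H^1$.
Therefore $H^1(\mathcal I\otimes\omega_Y^{-1}\otimes H^5)=0$.
So for each $p\in P_0$ there is a section $\alpha_p$ of $\omega_Y^{-1}\otimes H^5$
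which vanishes on $P_0\setminus\{p\}$ but not at $p$.

Since $\TT_{\PP^3}(-1)$ is globally generated, so is
$\mathcal I\otimes\omega_Y\otimes H^3$.
A general section $\beta$ of this sheaf vanishes at every point of $P_0$ and has nonzero
derivative there along the kernel of $d\nu_0$.
By the Leibniz rule, the section $\gamma_p=\alpha_p\beta$ of $H^8$ satisfies
$\partial_p\gamma_p\neq0$ and $\partial_{p'}\gamma_p=0$ for $p'\neq p$.

Now put $\mathcal G=\rho_*\omega_T(X-8L)$.
For $i=1,2,3$ the divisor $X-(8+i)L$ is ample, so $\mathcal G$ is $0$-regular by
Kodaira vanishing.
We have $\pi_*\nu^*\omega_T(X)=H^8\otimes\nu_0^*\mathcal G$.
Hence Lemma \ref{lem:regular} and (H1) give the vanishing required in
Definition \ref{def:P}.

Let $\tilde p=(p,q)$ be a point of $P$.
Since $\mathcal G$ is globally generated, there is a section $\eta$ of
$\omega_T(X-8L)$ which is nonzero at $q$ and zero at the other points of the fiber
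of $\rho$ through $q$.
The functionals $\partial$ are linear with respect to sections pulled back from $T$.
So the section $\pi^*\gamma_p\cdot\nu^*\eta$ of $\nu^*\omega_T(X)$ is killed by all
of them except $\partial_{\tilde p}$.
This proves their independence.
\end{proof}

\begin{lem}\label{lem:integral}
The curve $D$ is integral.
\end{lem}

\begin{proof}
The curve $C$ is the inverse image of the diagonal under the finite map
$Y\times X\to\PP^3\times\PP^3$.
Since $Y\times X$ is irreducible of dimension greater than three, $C$ is connected
by the Fulton--Hansen theorem \cite{FH}.
Let $\tilde C$ be its normalization and $\mathfrak c\subset\OO_C$ the conductor.
We have
\[
\omega_C\cong\pi^*(\omega_Y\otimes H^4)|_C\otimes\psi^*\omega_X .
\]
The bundle $\omega_X$ is globally generated, because $\mathcal G$ is.
By (H3), the map $H^0(\omega_C)\to\omega_C/\mathfrak c\,\omega_C$ is surjective.
The sheaf $\mathfrak c\,\omega_C$ is the direct image of $\omega_{\tilde C}$, so
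$h^1(\omega_{\tilde C})=h^1(\omega_C)=1$.
Thus $\tilde C$ is connected.
\end{proof}

\begin{lem}\label{lem:Strivial}
For every formal deformation $\{S_n\}$ of $S$, there are compatible isomorphisms of
deformations $\hat\OO_{S_n,c_i}\cong A_n[[x,y,z]]/(g_i+z^N)$.
\end{lem}

\begin{proof}
Write $\rho_*\OO_T=\OO_{\PP^3}\oplus\mathcal E^\vee$.
As observed by Lazarsfeld \cite{La}, the bundle $\mathcal E(-1)$ is $0$-regular.
Indeed, $\mathcal E(-4)$ is a summand of $\rho_*\omega_T$, so
$H^1(\mathcal E(-2))=H^2(\mathcal E(-3))=0$ by Kodaira vanishing, while
$H^3(\mathcal E(-4))$ is dual to $H^0(\mathcal E^\vee)=0$.

The group $H^2(\Omega_Y\otimes\omega_Y)$ is dual to $H^0(\TT_Y)=0$.
By (H1), Lemma \ref{lem:regular} applies to $\mathcal E(-1)$ and
$\mathcal M=\Omega_Y\otimes\omega_Y\otimes H$. It gives
\[
\Ext^1(\Omega_Y,\nu_0^*\mathcal E^\vee)\cong
H^1(\Omega_Y\otimes\omega_Y\otimes\nu_0^*\mathcal E)^\vee=0 .
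\]
Since $\pi_*\OO_S=\OO_Y\oplus\nu_0^*\mathcal E^\vee$, Lemma \ref{lem:costable} applies
to $\pi$.
We obtain compatible morphisms $S_n\to Y_n$, which are \'etale at $c_i$.
The claim follows from Proposition \ref{prop:rigid} (3).
\end{proof}

\subsection{Sections of the singularity $g+z^N$}

\begin{lem}\label{lem:section}
Let $\{g=0\}$ be a plane curve singularity with Milnor number $\mu$, and let
$N\geq\mu+2$.
Let $\mathcal D\subset(\CC^2\times\Delta,0)$ be a germ of a family of curves whose
complete local ring is isomorphic over $\CC[[t]]$ to
\[
\CC[[x,y,t]]/(g+\phi^N)
\]
for some series $\phi(x,y,t)$ without constant term.
If the locus of singular points of the fibers has positive dimension at the origin,
then $\mathcal D$ is an analytically trivial family.
\end{lem}

\begin{proof}
Put $G=g+\phi^N$.
The ideal $(G_x,G_y)$ of the complete local ring is intrinsic, being a Fitting ideal
of the module of relative differentials.
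So there is an arc $(x(s),y(s),s^k)$ through the origin along which
$G=G_x=G_y=0$.

Suppose that $\phi$ has finite order $a\geq1$ along the arc.
Then $g$ has order $Na$, so $c=\min(\ord x,\ord y)$ is finite.
Put $b=\min(\ord g_x,\ord g_y)$.
We have
\[
(N-1)a\leq b,\qquad b\leq\mu c,\qquad b+c\leq Na .
\]
The first inequality follows from $G_x=G_y=0$, the second from
$(x,y)^\mu\subset(g_x,g_y)$, and the third from the chain rule for $dg/ds$.
The first and the third give $c\leq a$.
Hence $(N-1)a\leq\mu a$, contrary to the choice of $N$.

Thus $\phi$ vanishes along the arc.
Then so do $g_x$ and $g_y$, and hence $x(s)=y(s)=0$.
This shows that $\phi$ lies in the ideal $\mathfrak n=(x,y)$ of $\CC[[x,y,t]]$.
It follows that $G_x-g_x$ and $G_y-g_y$ lie in
$\mathfrak n^{N-1}\subset\mathfrak n\,(g_x,g_y)$.
By Nakayama's lemma, $(G_x,G_y)=(g_x,g_y)$, and so
$G_t\in\mathfrak n^N\subset(G_x,G_y)$.
Therefore the complete local ring has a continuous derivation $\theta$ with
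$\theta(t)=1$.

Let $f$ be a convergent equation of $\mathcal D$.
The existence of $\theta$ means that $\partial f/\partial t$ lies in the ideal generated
by $f$ and its other two partial derivatives.
By faithful flatness of completion, this also holds in the ring of convergent series.
So there is a holomorphic vector field tangent to $\mathcal D$ which lifts
$\partial/\partial t$, and its flow trivializes the family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas \ref{lem:general} and \ref{lem:integral}, the curve $D$ is integral and has
the required singular points.
Let $\mathcal D\subset X\times\Delta$ be an equigeneric deformation of it.
By semicontinuity, the sum of the $\delta$-invariants of the fibers is constant near
each singular point of $D$.
At a node the family has the form $xy=a(t)$, so $a=0$ and the family is trivial there.

Normalize $\mathcal D$ along the sections passing through the singular points other
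than the $x_i$.
We obtain a deformation $\mathcal C\to X$ of $\psi$, which agrees with $\mathcal D$ near
the $x_i$.
Its truncations $C_n$ are algebraic by GAGA.
By Proposition \ref{prop:P} and Theorem \ref{thm:comparison}, there is a formal
deformation $\nu_n\colon S_n\to T$ of $\nu$ such that $C_n=\nu_n^{-1}(X)$.

By Lemma \ref{lem:Strivial}, the complete local ring of $\mathcal D$ at $(x_i,0)$ is
\[
\CC[[x,y,z,t]]/(g_i+z^N,\ h),
\]
where $h$ is the pullback of the equation $z'$ of $X$.
By (\ref{eq:jet}), we have $h\equiv z$ modulo $(t)+(x,y,z)^2$.
So $h$ is a unit times $z-\phi(x,y,t)$, where $\phi$ has no constant term, and the ring
is $\CC[[x,y,t]]/(g_i+\phi^N)$.
Every nearby fiber has a singular point near $x_i$, since the sum of the
$\delta$-invariants there is constant and positive.
By Lemma \ref{lem:section}, the family is trivial at $x_i$. \qed

\section{Applications}

\subsection{General members of equigeneric families}
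For a class $\xi$ on $X$, let $V^\xi_g$ be the locally closed subset of the Hilbert
scheme consisting of the integral curves of class $\xi$ and geometric genus $g$
\cite[Section 1]{DS}.

\begin{cor}\label{cor:general}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item For any finite list of topological types of plane curve singularities, some
$V^\xi_g$ has an irreducible component whose general member has exactly these
singularities and some nodes.
\item Problems \ref{pb:1} and \ref{pb:2} have negative answers on $X$.
\item If $X$ is defined over $\Qbar$, a plane curve singularity occurs as a persistent
point of a curve on $X$ if and only if it is defined over $\Qbar$.
\end{enumerate}
\end{cor}

\begin{proof}
By finite determinacy, the curves with singular points of given analytic types form a
constructible subset of $V^\xi_g$.
If these points are persistent on $D$, the subset contains every germ of an arc through
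$[D]$.
By the curve selection lemma, it contains a Zariski neighborhood of $[D]$.
This proves (1).
In (3), the Hilbert scheme and its genus strata are defined over $\Qbar$, so this
neighborhood contains a curve defined over $\Qbar$.
This gives the necessity, and the sufficiency is Theorem \ref{thm:main}.

For (2), take a cusp for $\sigma_1$.
A small deformation of the map from the normalization of $D$ is still birational onto its
image.
The images form an equigeneric deformation of $D$, so they all have a cusp.
\end{proof}

\begin{rem}
The persistence is invisible at first order.
By (H3), the space $H^0(C,\NN_\psi)$ surjects onto the sum of the spaces of first order
deformations of the $\sigma_i$.
Also, let $\varphi\colon\tilde C\to X$ be the map from the normalization.
The sections of $\omega_{\tilde C}\otimes\varphi^*\omega_X^{-1}$ are those of
$\mathfrak c\,\NN_\psi$, and by (H3) they have no common zero over the $x_i$.
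By Riemann--Roch, a branch $p$ of multiplicity $a\geq2$ then satisfies
\[
h^0(\varphi^*\omega_X((a-1)p))<h^0(\varphi^*\omega_X)+a-1 .
\]
This is the condition (D) of \cite{N}.
Thus, without semiregularity, the condition (D) does not ensure that a singular branch
can be deformed, whatever its exponents are.
\end{rem}

\subsection{Severi schemes of nodal curves}
Let $X\subset\PP^3$ be smooth of degree at least $12$.
Take $T=\PP^3$ and $\rho=\mathrm{id}$, and let $Y$ be any smooth projective surface,
with no marked points.
Lemma \ref{lem:general}, Proposition \ref{prop:P} and Lemma \ref{lem:integral} did not use
parts (2) and (3) of Proposition \ref{prop:rigid}, so they apply to $S=Y$.
They give a map $\nu\colon Y\to\PP^3$ satisfying the condition (P), and an integral nodal
curve $D\subset X$ with normalization $\psi\colon C\to X$.
Let $V$ be the Severi scheme containing $[D]$.
The deformations of $\psi$ are the same as the locally trivial deformations of $D$ in $X$,
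so $R_\psi=\hat\OO_{V,[D]}$.
If $R_\nu$ is the ring pro-representing $\Def(\nu)$, Theorem \ref{thm:comparison} gives
\begin{equation}\label{eq:red}
(\hat\OO_{V,[D]})_{\mathrm{red}}\cong(R_\nu)_{\mathrm{red}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(1) By Vakil's theorem \cite[Theorem 1.1, M2a, and Section 4]{V}, every germ of $Z_\CC$ is,
up to smooth factors, the versal deformation space of a smooth surface $Y$ with very ample
canonical bundle and $H^1(\OO_Y)=0$.
Take $H=\omega_Y^n$ with $n$ large.
For any deformation $\nu_A\colon Y_A\to\PP^3$, we have
$\nu_A^*\OO(1)\cong\omega_{Y_A/A}^n$, because $H^1(\OO_Y)=0$.
This line bundle extends to every lift $Y_{A'}$, and its sections extend since
$H^1(Y,H)=0$.
Hence $\Def(\nu)\to\Def(Y)$ is smooth.
The claim follows from (\ref{eq:red}).

(2) Take $Y=\PP^2$ and $H=\OO(n)$ with $n$ large.
Let $\mathcal A^\circ\subset\mathcal A$ be a dense open set of maps for which
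Lemma \ref{lem:general} holds.
Since $(\PP^2,H)$ is rigid and its automorphisms lift along small extensions, the formal
neighborhood of $\nu$ in $\mathcal A^\circ$ is smooth over $\Def(\nu)$.
So $R_\nu$ is regular.
By (\ref{eq:red}), the morphism $\mathcal A^\circ\to V_{\mathrm{red}}$ is smooth, and its
image is open.

Each $\nu\in\mathcal A^\circ$ has a pinch point.
Otherwise it would be an immersion of a surface in $\PP^3$, hence an embedding by
\cite{FH}, and a smooth surface of degree $n^2\geq4$ is not rational.
By (H3) and the last assertion of Theorem \ref{thm:comparison}, the ring
$\hat\OO_{V,[D]}$ contains a nonzero nilpotent element.
Thus $V$ is non-reduced at every point of a nonempty open set.
Since $D\in|\OO_X(n^2)|$, different values of $n$ give different Severi schemes.
\end{proof}

\begin{rem}\label{rem:bound}
Let $X\subset\PP^3$ have degree $e$, let $Y$ be smooth, and let $H$ be the $n$-th power of
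a fixed ample bundle.
Riemann--Roch gives
\[
\dim R_\nu=2(H\cdot H)+O(n),\qquad
\dim R_\psi\geq\chi(\NN_\psi)=\tfrac12e(8-e)(H\cdot H)+O(n).
\]
So (\ref{eq:red}) fails for $e\leq7$ and large $n$, and these degrees would need a different
construction.
For $8\leq e\leq11$, the only missing point is the independence of the functionals
$\partial_p$ on $H^0(Y,H^{e-4})$.
\end{rem}

\end{document}
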